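\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{microtype,fullpage}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\TE}{\textnormal{\textsc{Threshold Editing}}}
\newcommand{\CE}{\textnormal{\textsc{Chain Editing}}}
\newcommand{\SAT}{\textnormal{\textsc{3Sat}}}
\DeclareMathOperator{\poly}{poly}

\title{A Shorter Way to the Threshold of Intractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Drange, Dregi, Lokshtanov and Sullivan~(ESA, 2015) proved that \TE{} is
  \NP-complete on split graphs and that \CE{} is \NP-complete on bipartite
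  graphs.  We give a short, self-contained proof of both theorems by one
  reduction from \SAT.  Each variable is a block of four vertices, and the
  budget forces each clause to leave one block unedited.  That block names a
  literal satisfying the clause.  The proof needs no gadget to preserve the
  split partition and no analysis of edits inside the chosen block.  It also
  recovers the known lower bound under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

This note concerns the hardness of editing a graph so that its neighborhoods
become nested.  A \emph{threshold graph} is a graph that can be built one vertex
at a time, with each new vertex joined to all or to none of the earlier ones.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l X|}
  \hline
  \multicolumn{2}{|l|}{\TE}\\
  \textbf{Input:} & A graph $G$ and a budget $k \geq 0$.\\
  \textbf{Question:} & Can $G$ be turned into a threshold graph by changing the
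  adjacency of at most $k$ pairs of vertices?\\
  \hline
\end{tabularx}
\medskip

\noindent
\CE{} asks the same question for \emph{chain graphs}, the bipartite graphs in
which the neighborhoods on a side are totally ordered by inclusion.  The
complexity of these problems was left open by Natanzon, Shamir and
Sharan~\cite{NSS}, and was settled by Drange, Dregi, Lokshtanov and
Sullivan~\cite{DDLS}.  We reprove their two hardness theorems.

\begin{theorem}[\cite{DDLS}]\label{thm:threshold}
  \TE{} is \NP-complete, and remains so when the input is a split graph.
\end{theorem}

\begin{theorem}[\cite{DDLS}]\label{thm:chain}
  \CE{} is \NP-complete, and remains so when the input is bipartite.
\end{theorem}

The reduction in~\cite{DDLS}, later adapted by Jiao, Ravi and
Gatterbauer~\cite{JRG} to a ranking problem, is the closest to ours, and we keep
its layout.  Variables live in a clique and clauses in an independent set,
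classes of $k+1$ twins constrain the order of the clique, and the budget is
tight.  Three parts of that argument disappear here.
\begin{itemize}
\item In~\cite{DDLS} a variable has six vertices, and a clause pays for edits
  even in the gadget that satisfies it.  One must bound the cost of each
  cut-off point and determine when the bound is attained.  In our four-vertex
  blocks the satisfying choice costs \emph{nothing}.  The lower bound is then
  immediate, and equality determines the new neighborhood of the clause.
\item The construction in~\cite{DDLS} is padded so that solutions preserve the
  split partition.  This is unnecessary, because a threshold graph is nested
  across \emph{every} partition of its vertices.
\item Theorem~\ref{thm:chain} is obtained in~\cite{DDLS} through two
  intermediate problems and further padding.  We use the same instance for
  both theorems, with the clique edges erased.
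\end{itemize}

There is a second route to these theorems.  Given a bipartite graph, orient its
edges from left to right and its non-edges across the bipartition from right to
left.  The resulting bipartite tournament is acyclic exactly when the graph is a
chain graph.  Chain editing with a fixed bipartition is therefore the feedback
arc set problem on bipartite tournaments, which Guo, H\"uffner and
Moser~\cite{GHM} showed to be \NP-complete.  As we recall it, their proof adapts
Conitzer's reduction from satisfiability for tournaments~\cite{Conitzer}; we
have not compared it with ours in detail.  We do not use their theorem, and our
argument reproves it.  The only outside result needed for
Theorems~\ref{thm:threshold} and~\ref{thm:chain} is the \NP-hardness of \SAT.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple, and $N_G(v)$ is the set of neighbors of $v$
in~$G$.  We write $\triangle$ for symmetric difference.  If $F$ is a set of
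vertex pairs, then $G \triangle F$ is $G$ with the adjacency of every pair
in~$F$ reversed.  Two sets are \emph{comparable} if one contains the other, and
a family of sets is \emph{nested} if every two members are comparable.

\paragraph{Split and threshold graphs.}
A graph is \emph{split} if its vertices can be partitioned into a clique and an
independent set.  The following facts are standard~\cite{MP}, and we include
their proofs.

\begin{proposition}\label{prop:nested}
  Let $(C,I)$ be any partition of the vertices of a graph $H$.
  \begin{enumerate}
  \item[(i)] If $H$ is a threshold graph, then the sets $N_H(v) \cap C$, for
    $v \in I$, are nested.
  \item[(ii)] If these sets are nested, $C$ is a clique and $I$ is independent,
    then $H$ is a threshold graph.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Take $u,v \in I$, with $v$ added after $u$ when $H$ is built.  A vertex
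  of $C$ added after $v$ is adjacent to both of them or to neither.  Among the
  vertices of $C$ added before $v$, either all or none are adjacent to $v$.  So
  $N_H(v) \cap C$ contains, or is contained in, $N_H(u) \cap C$.

  (ii) If $I$ is empty, then $H$ is complete.  Otherwise take $v \in I$ with the
  smallest neighborhood.  Either $v$ is isolated, or it has a neighbor, which is
  then adjacent to all other vertices.  Remove this isolated or universal vertex
  and apply induction.
\end{proof}

\paragraph{Chain graphs.}
A chain graph has a bipartition in which the neighborhoods on one side are
nested.  The same then holds on the other side, since on either side the
condition says that there is no induced pair of disjoint edges.  Both editing
problems are in \NP: a certificate consists of the edits together with a
building order or a bipartition.

\section{Hardness}

\subsection{NP-completeness of Threshold Editing}

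Let $\phi$ be an instance of \SAT{} with $m$ clauses and variables
$x_1,\dots,x_n$, where $n \geq 1$.  We discard in advance any clause containing
both a variable and its negation.

\subsubsection{Construction}

Set $k = 2m(n-1)$.  For each $i \in \{1,\dots,n\}$ create a \emph{block} of four
vertices, two of which are the literals of the variable $x_i$:
\[
  B_i = \{a_i,\ x_i,\ \bar x_i,\ b_i\}.
\]
Put $P_0 = \emptyset$ and $P_i = B_1 \cup \dots \cup B_i$.  The split graph $G$
consists of the clique $C = P_n$ and an independent set $I$ with two kinds of
vertices (see Figure~\ref{fig:rows}).
\begin{description}
\item[Clause vertices.]  Each clause $c$ has a vertex $v_c$ with exactly two
  neighbors in every block $B_i$.  One is $a_i$.  The other is the literal
  $x_i$ or $\bar x_i$ that occurs in $c$, or $b_i$ if neither occurs.
\item[Guards.]  For each $i \in \{1,\dots,n\}$ there are $k+1$ vertices with
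  neighborhood $P_i$, and $k+1$ vertices with neighborhood
  $P_i \setminus \{b_i\}$.
\end{description}
The instance $(G,k)$ can be built in polynomial time.

\begin{figure}[ht]
  \centering
  \begin{tabular}{l|cccc|cccc|cccc}
    & $a_1$ & $x_1$ & $\bar x_1$ & $b_1$
    & $a_2$ & $x_2$ & $\bar x_2$ & $b_2$
    & $a_3$ & $x_3$ & $\bar x_3$ & $b_3$\\
    \hline
    $v_c$ before editing & 1&0&1&0 & 1&1&0&0 & 1&0&0&1\\
    $v_c$ after editing
      & 1&\textbf{1}&1&\textbf{1} & 1&1&0&0 & \textbf{0}&0&0&\textbf{0}\\
    \hline
    guard for $P_2 \setminus \{b_2\}$ & 1&1&1&1 & 1&1&1&0 & 0&0&0&0\\
    guard for $P_2$ & 1&1&1&1 & 1&1&1&1 & 0&0&0&0
  \end{tabular}
  \caption{The clause $c = \bar x_1 \lor x_2$ chooses $x_2$.  It leaves $B_2$
    alone and pays two edits, shown in bold, in each other block.}
  \label{fig:rows}
\end{figure}

\subsubsection{Properties of the Constructed Instance}

A \emph{nesting set} is a set $F$ of pairs, each with one end in $C$ and one in
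$I$, such that the neighborhoods of the vertices of $I$ in $G \triangle F$ are
nested.  All the counting we need is the following.

\begin{observation}\label{obs:cost}
  If $P_{i-1} \subseteq T \subseteq P_i$ and $c$ is a clause, then
  $|N_G(v_c) \triangle T| \geq 2(n-1)$, with equality if and only if
  $T \cap B_i = N_G(v_c) \cap B_i$.
\end{observation}
\begin{proof}
  Each of the $n-1$ blocks other than $B_i$ is contained in $T$ or disjoint
  from it, and $v_c$ is adjacent to two of its four vertices.  So each of these
  blocks contributes exactly two.
\end{proof}

\subsubsection{Proof of Correctness}

\begin{lemma}\label{lem:main}
  The formula $\phi$ is satisfiable if and only if there is a nesting set of
  size at most $k$.
\end{lemma}
\begin{proof}
  Given a satisfying assignment, let $t_i \in \{x_i,\bar x_i\}$ be the true
  literal.  For each clause $c$, pick $i$ with $t_i$ in $c$ and change the
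  neighborhood of $v_c$ to $P_{i-1} \cup \{a_i,t_i\}$.  By
  Observation~\ref{obs:cost}, this takes $2m(n-1) = k$ edits in total.  The
  neighborhoods of $I$ are now nested, since for every $i$,
  \[
    P_{i-1} \ \subset\ P_{i-1} \cup \{a_i,t_i\}
    \ \subset\ P_i \setminus \{b_i\} \ \subset\ P_i .
  \]

  Conversely, let $F$ be a nesting set with $|F| \leq k$, and let $T_c$ be the
  neighborhood of $v_c$ in $G \triangle F$.  Each pair in $F$ has only one end
  in $I$, so each class of $k+1$ guards has an untouched member.  Hence $T_c$ is
  comparable with every $P_i$ and every $P_i \setminus \{b_i\}$.  Taking the
  least $i = i(c) \geq 1$ with $T_c \subseteq P_i$, we get
  $P_{i-1} \subseteq T_c \subseteq P_i$.

  By Observation~\ref{obs:cost}, each of the $m$ clause vertices is incident to
  at least $2(n-1)$ pairs of $F$.  This exhausts the budget, so equality holds
  for every clause.  Thus
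  \[
    T_c = P_{i-1} \cup \{a_i,\ell_c\},
  \]
  where $i = i(c)$ and $a_i,\ell_c$ are the two original neighbors of $v_c$
  in~$B_i$.  If $\ell_c = b_i$, then $T_c$ is incomparable with
  $P_i \setminus \{b_i\}$.  So $\ell_c$ is a literal of $c$.  If $\ell_c = x_j$
  and $\ell_d = \bar x_j$ for two clauses $c$ and $d$, then $T_c$ and $T_d$ are
  incomparable.  So the literals $\ell_c$ can all be made true at once, and this
  satisfies $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
  If $F$ is a nesting set, then $G \triangle F$ is a threshold graph by
  Proposition~\ref{prop:nested}(ii).  If $F$ is any set of pairs for which
  $G \triangle F$ is a threshold graph, then the pairs of $F$ between $C$ and
  $I$ form a nesting set by Proposition~\ref{prop:nested}(i).  By
  Lemma~\ref{lem:main}, $(G,k)$ is a yes-instance exactly when $\phi$ is
  satisfiable.
\end{proof}

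\subsection{NP-completeness of Chain Editing}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
  Let $G'$ be the bipartite graph obtained from $G$ by erasing the edges
  inside~$C$.  If $F$ is a nesting set, then $G' \triangle F$ is a chain graph.

  Conversely, let $H = G' \triangle F$ be a chain graph with $|F| \leq k$, and
  let $F'$ consist of the pairs of $F$ between $C$ and $I$.  Some guard with
  neighborhood $P_n = C$ is untouched by $F'$, so all of $C$ lies on one side
  of~$H$.  Every vertex of $I$ with an $H$-neighbor in $C$ lies on the other
  side, where neighborhoods are nested.  Hence the sets $N_H(v) \cap C$, for
  $v \in I$, are nested, and $F'$ is a nesting set.  By Lemma~\ref{lem:main},
  $(G',k)$ is a yes-instance exactly when $\phi$ is satisfiable.
\end{proof}

The budget is quadratic in the size of $\phi$, so the lower bound
of~\cite{DDLS} follows as well.

\begin{corollary}
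  Under the Exponential Time Hypothesis, \TE{} on split graphs and \CE{} on
  bipartite graphs have no algorithms running in time
  $2^{o(\sqrt k)} \cdot \poly(|V(G)|)$.
\end{corollary}
\begin{proof}
  Since $\sqrt k \leq n+m$, such an algorithm would decide \SAT{} in time
  $2^{o(n+m)}$.  Impagliazzo, Paturi and Zane~\cite{IPZ} showed that this
  contradicts the hypothesis.
\end{proof}

\section{Conclusion}

We derived the \NP-completeness of \TE{} on split graphs and of \CE{} on
bipartite graphs from a single statement, Lemma~\ref{lem:main}.  Nesting sets
only contain pairs between $C$ and $I$, so the lemma also proves hardness of the
variants in which a given split partition or bipartition must be respected.  The
kernels and subexponential algorithms of~\cite{DDLS} are separate results, which
we have not revisited.

\begin{thebibliography}{9}

\bibitem{Conitzer}
V.~Conitzer.
Computing Slater rankings using similarities among candidates.
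In \emph{Proc.\ AAAI}, 2006.

\bibitem{DDLS}
P.~G. Drange, M.~S. Dregi, D.~Lokshtanov, and B.~D. Sullivan.
On the threshold of intractability.
In \emph{Proc.\ ESA}, pages 411--423, 2015.
Our comparisons refer to the full version, arXiv:1505.00612.

\bibitem{GHM}
J.~Guo, F.~H\"uffner, and H.~Moser.
Feedback arc set in bipartite tournaments is NP-complete.
\emph{Information Processing Letters}, 102(2--3):62--65, 2007.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{JRG}
Y.~Jiao, R.~Ravi, and W.~Gatterbauer.
Algorithms for automatic ranking of participants and tasks in an anonymized
contest.
In \emph{Proc.\ WALCOM}, 2017.  arXiv:1612.04794.

\bibitem{MP}
N.~V.~R. Mahadev and U.~N. Peled.
\emph{Threshold Graphs and Related Topics}.
Annals of Discrete Mathematics 56, North-Holland, 1995.

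\bibitem{NSS}
A.~Natanzon, R.~Shamir, and R.~Sharan.
Complexity classification of some edge modification problems.
\emph{Discrete Applied Mathematics}, 113(1):109--128, 2001.

\end{thebibliography}

\end{document}
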